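# Word-representable graphs with small independence number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srinivasan and Hariharasubramanian characterized the word-representable co-bipartite graphs by forbidden induced subgraphs and recognized them in linear time. We extend both results to all graphs with independence number $\alpha\le2$. We also show that every word-representable graph has representation number at most $2\alpha-1$. Finally, we prove that recognition is NP-complete for graphs partitioned into four cliques.

## 1. Previous and new results

Graphs are finite, simple and nonempty. A word containing every vertex of $G$ *represents* $G$ if two distinct letters alternate in it exactly when they are adjacent. A word is *$k$-uniform* if each letter occurs $k$ times. The *representation number* $\mathcal R(G)$ is the least $k$ for which a $k$-uniform word represents $G$. We write $n,\alpha,\omega$ for the order, independence number and clique number.

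Let $F^*$ denote $F$ with an isolated vertex added. We use the following graphs.

- $T$ is the claw with every edge subdivided once.
- $X$ is the 4-cycle $abcd$ with pendant vertices $a',b',c'$ attached to $a,b,c$.
- $X'$ is $X$ with a new vertex adjacent only to $a'$.
- $X''$ is $X$ with a new vertex adjacent exactly to $b$ and $d$.
- $Y$ consists of the 4-cycles $xaby$ and $xcdy$, sharing the edge $xy$, and a pendant vertex $p$ attached to $x$.
- $B_k$, for $k\ge3$, has vertices $r_i,c_i$ $(i\in\mathbb Z_k)$ and $c_*$. Its edges are all $r_ic_*$ and all $r_ic_j$ with $j\notin\{i,i+1\}$. Note that $B_3=T$.
- $\Theta$ is a 6-cycle with a new vertex adjacent exactly to two opposite vertices.

### Best previous results

Following work of Chen, Hameed and Kitaev [1] and of Das and Hariharasubramanian [2], and using Safe's matrix theory [8], the source paper proves the following. We state its obstructions in complemented form.

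**Theorem A** (Srinivasan and Hariharasubramanian [9]). *For a co-bipartite graph $G$, the following are equivalent and can be tested in linear time:*

- *$G$ is word-representable;*
- *the adjacency matrix $M(G)$ between its two cliques has the circularly compatible ones property;*
- *$\overline G$ has no induced $C_{2k}^*$ or $B_k$ $(k\ge3)$, $X^*$, $Y^*$, $X'$ or $X''$.*

*These obstructions are minimal. Moreover, $G$ is a circle graph (equivalently, $\mathcal R(G)\le2$) if and only if $\overline G$ has no induced $C_{2k}$ $(k\ge3)$, $T$, $X$ or $Y$.*

Word-representable co-bipartite graphs satisfy $\mathcal R\le3$ [2]. Halldórsson, Kitaev and Pyatkin [5] proved that $\mathcal R\le2(n-\omega)$ for all non-complete word-representable graphs, and that recognition is NP-complete in general. The first open problem of [9] asks for structural and algorithmic extensions to graphs partitioned into $k\ge3$ cliques.

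These are the strongest results I know on these questions. I could not search the literature, so this account is from the source and from memory.

### New results

Put
$$\mathcal F=\{C_k^*:k\ge5\}\cup\{B_k:k\ge3\}\cup\{X^*,Y^*,X',X'',\Theta\}.$$

**Theorem 1.** *For a graph $G$ with $\alpha(G)\le2$, the following are equivalent.*

1. *$G$ is word-representable.*
2. *Either $G$ is co-bipartite and $M(G)$ has the circularly compatible ones property, or $G$ is a proper circular-arc graph that is not co-bipartite.*
3. *$\overline G$ has no induced subgraph in $\mathcal F$.*

*The complements of the members of $\mathcal F$ are exactly the minimal non-word-representable graphs with $\alpha\le2$. For graphs with $\alpha\le2$, word-representability can be decided, and the representation number computed, in linear time.*

Thus the hypothesis "$\overline G$ is bipartite" in Theorem A is weakened to "$\overline G$ is triangle-free".

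**Theorem 2.** *Every word-representable graph satisfies $\mathcal R(G)\le2\alpha(G)-1$. Up to isomorphism, there are at most $(n+1)^k16^{kn}$ word-representable graphs with $n$ vertices and $\alpha\le k$.*

The first bound contains the bound of [2] as a special case. It is smaller than $2(n-\omega)$ for every non-split graph, since such graphs have $\alpha\le n-\omega$. It is attained by complete graphs and by the prism $\overline{C_6}$. In general it is optimal within a factor of two, since a crown graph with a universal vertex added has $\mathcal R=\alpha$ [5].

**Theorem 3.** *Word-representability is NP-complete for graphs given with a partition into four cliques, even if each vertex has at most three neighbours outside its own clique.*

Unless P = NP, this answers the algorithmic question of [9] negatively for every $k\ge4$. Unless NP = coNP, it also rules out a polynomial-time recognizable list of forbidden induced subgraphs for these classes. The case $k=3$ is not settled here.

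## 2. Quoted tools

We use Theorem A only for the co-bipartite case of Theorem 1. We also use the following results.

**Uniform words** [6]. Every word-representable graph is represented by a uniform word.

**Orientations** [5]. A graph is word-representable if and only if it has a *semi-transitive* orientation. This is an acyclic orientation such that, whenever $v_0\to\dots\to v_\ell$ and $v_0\to v_\ell$, we have $v_i\to v_j$ for all $0\le i<j\le\ell$.

**Dilworth's theorem** [4]. A finite or infinite poset whose antichains have size at most $k<\infty$ can be partitioned into at most $k$ chains.

**Proper circular-arc graphs.** These are the intersection graphs of families of closed arcs of a circle in which no arc contains another. The endpoints may be taken distinct. These graphs can be recognized in linear time [3]. Tucker [10] determined their forbidden induced subgraphs. Keeping those with triangle-free complement gives the following statement.

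**Theorem B** (Tucker). *If $\overline G$ is triangle-free, then $G$ is a proper circular-arc graph if and only if $\overline G$ has no induced $C_{2k}$ $(k\ge3)$, $C_{2k+1}^*$ $(k\ge2)$, $T$, $X$ or $Y$.*

**Betweenness** [7]. The following problem is NP-complete. Given a finite set $S$ and triples $(x_t,y_t,z_t)$ of distinct elements, is there a linear order of $S$ in which every $y_t$ lies between $x_t$ and $z_t$?

## 3. A periodic partial order

All three proofs use one construction. It is related to Viennot's heaps, the toric posets of Develin, Macauley and Reiner, and Galashin's affine posets. Poset methods have also been applied to word-representability by Hefty, Horn, Muir and Owens.

For $G=(V,E)$, call $(v,i)\in V\times\mathbb Z$ a *lift* of $v$, and put $\tau(v,i)=(v,i+1)$.

**Lemma 4.** *If $G$ is word-representable, there is a partial order $P$ on $V\times\mathbb Z$ with the following properties.*

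- **(P1)** *$\tau$ is an automorphism of $P$, and $x<\tau x$ for all $x$.*
- **(P2)** *For all $x,y$, we have $\tau^{-t}y<x<\tau^ty$ for all sufficiently large $t$.*
- **(P3)** *For distinct $u,v\in V$, the following are equivalent:*
  - *(a) $uv\in E$;*
  - *(b) for some (equivalently, every) lift $x$ of $u$, some lift $y$ of $v$ satisfies $x<y<\tau x$;*
  - *(c) every lift of $u$ is comparable with every lift of $v$.*

*In particular, antichains of $P$ have size at most $\alpha(G)$.*

*Proof.* Let $w$ be a $k$-uniform word representing $G$, and let $W=\cdots www\cdots$. By uniformity, two letters alternate in $W$ exactly when they alternate in $w$. Label the successive occurrences of each $v$ by $(v,i)$, $i\in\mathbb Z$, and let $\pi(x)$ be the position of $x$ in $W$. Define
$$x<y\iff \pi(\tau^tx)<\pi(\tau^ty)\ \text{ for all }t\in\mathbb Z.$$
This is a partial order satisfying (P1). Since $\pi(\tau^kx)=\pi(x)+kn$, only $t=0,\dots,k-1$ need be checked in the definition. This gives (P2).

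Condition (b) says that the occurrences of $u$ and $v$ appear in $W$ in the order $\dots,x,y,\tau x,\tau y,\dots$. So (a) and (b) are equivalent, and they imply (c). If (c) holds, take a lift $y$ of $v$ and the greatest lift $x$ of $u$ below $y$, which exists by (P2). Then $x<y<\tau x$, proving (b).

Finally, by (P1) and (P3), an antichain projects injectively onto an independent set. ∎

By (P2), only finitely many elements lie between any two elements of $P$.

## 4. Proof of Theorem 1

### 4.1 Structure

**Proposition 5.** *Suppose that $\alpha(G)\le2$ and $G$ is not co-bipartite. Then $G$ is word-representable if and only if it is a proper circular-arc graph. In that case $\mathcal R(G)\le2$.*

*Proof.* Suppose that $G$ is word-representable. Take $P$ from Lemma 4, and let $I$ be its incomparability graph. By Dilworth's theorem, $I$ is bipartite.

No proper 2-colouring of $I$ is $\tau$-invariant. Indeed, by (P3), such a colouring would give a proper 2-colouring of $\overline G$.

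*Step 1: $I$ is connected.* Of any two components of $I$, one lies entirely below the other in $P$. This is because elements of different components are comparable, and no element can lie between two incomparable elements.

Suppose that $I$ is disconnected. By (P2), a component fixed by a nonzero power of $\tau$ would have elements both above and below any given element of another component. Hence $\langle\tau\rangle$ acts freely on the components. Properly 2-colour one component in each orbit, and transport these colourings by the powers of $\tau$. The result is a $\tau$-invariant colouring, a contradiction.

*Step 2: coordinates.* The bipartition of $I$ is now unique, so $\tau$ exchanges its two classes $A$ and $\tau A$. Both are chains. The lifts of any vertex that lie in $A$ form one $\tau^2$-orbit. Since $A$ has finite intervals and no endpoints, we can write
$$A=\{\dots<a_0<a_1<\cdots\},\qquad \tau^2a_i=a_{i+n}.$$
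Put $b_i=\tau a_i$, and let $v_i$ be the vertex with lift $a_i$. The vertices of $G$ are thus indexed modulo $n$.

Since $a_i<b_i<a_{i+n}$, the number
$$r(i)=\max\{j:a_j<b_i\}$$
satisfies $i\le r(i)<i+n$. The function $r$ is nondecreasing, and $r(i+n)=r(i)+n$.

Let $i<j<i+n$. By (P3), $v_iv_j$ is an edge exactly when some lift of $v_j$ lies between $a_i$ and $b_i$. Since $b_{i-n}<a_i<b_i<a_{i+n}$, the only candidates are $a_j$ and $b_{j-n}$. Therefore
$$v_iv_j\in E\iff j\le r(i)\ \text{ or }\ i+n\le r(j).\tag{1}$$

*Step 3: arcs.* The fibres of $r$ are finite. So we can choose a strictly increasing $\rho:\mathbb Z\to\mathbb R$ with $r(i)<\rho(i)<r(i)+1$ and $\rho(i+n)=\rho(i)+n$. Assign to $v_i$ the arc $[i,\rho(i)]$ of $\mathbb R/n\mathbb Z$.

Two arcs meet exactly when one contains the starting point of the other. By (1), their intersection graph is $G$. No arc contains another, because $\rho$ is strictly increasing.

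*The converse.* Take a proper arc model of $G$ with distinct endpoints. Suppose that two arcs $J,J'$ cover the circle. Any other arc avoiding both endpoints of $J$ would lie inside $J$ or inside $J'$. So every arc contains an endpoint of $J$, and $G$ is co-bipartite, a contradiction.

Thus no two arcs are nested or cover the circle. Consequently, two arcs meet exactly when their endpoints interleave. Reading the endpoints around the circle gives a 2-uniform word representing $G$. ∎

### 4.2 Obstructions

Tucker's list is not itself the list we need, since some of its members, such as the prism, are word-representable. The next lemma closes this gap.

**Lemma 6.** *Let $H$ be triangle-free and non-bipartite, with no induced subgraph in $\mathcal F$. Then $H$ has no induced $C_{2k}$ $(k\ge3)$, $X$ or $Y$.*

*Proof.* Write $\sim$ for adjacency in $H$. A cycle *misses* a vertex if that vertex is neither on the cycle nor adjacent to it. The vertex set of an odd cycle contains an induced odd cycle, of length at least five. Since the graphs $C_k^*$, $k\ge5$, are excluded,
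$$\text{no odd cycle of }H\text{ misses a vertex.}\tag{2}$$

Suppose that $F$ is an induced $C_{2k}$ $(k\ge3)$, $X$ or $Y$. Since $F^*\in\mathcal F$, each vertex $v$ outside $F$ has a nonempty neighbourhood $N_F(v)$ in $F$. The graph $F$ is connected and bipartite, and one of the following holds.

- **(a)** Some $v\notin F$ has neighbours in both colour classes of $F$.
- **(b)** There are adjacent $u,v\notin F$ such that $N_F(u)\cup N_F(v)$ lies in one colour class.

Otherwise, colouring each outside vertex oppositely to its neighbours in $F$ would properly 2-colour $H$. In (b), the sets $N_F(u)$ and $N_F(v)$ are disjoint because $H$ is triangle-free.

**Case 1: $F=C_{2k}$.**

(a) The neighbours of $v$ cut $F$ into paths, called *sectors*, of length at least two. At least two sectors have odd length.

An odd sector forms an odd cycle with $v$. If the complementary path in $F$ had length at least five, it would contain two adjacent vertices with no neighbour in the sector. By (2), both would be adjacent to $v$, giving a triangle. So the complementary path of each odd sector has length at most three. Hence there are exactly two sectors, both of length three. Then $F$ and $v$ induce $\Theta$, a contradiction.

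(b) The vertices of $N_F(u)\cup N_F(v)$ cut $F$ into sectors of even length. At least two sectors join a neighbour of $u$ to a neighbour of $v$, and each such sector forms an odd cycle with $u$ and $v$. Its complementary path has length at most four, since otherwise the cycle misses the vertex three steps along that path. Applying this to both sectors gives $2k\le8$.

If $2k=8$, both sectors have length four. Then $u$ and $v$ each have one neighbour in $F$, and the neighbour of $u$ is the centre of an induced $T=B_3$.

If $2k=6$, write $F=c_0c_1\cdots c_5$ with $u\sim c_0$ and $v\sim c_2$. By (2) applied to $uc_0c_1c_2v$, the vertex $c_4$ is adjacent to $u$ or $v$. By symmetry, assume $c_4\sim v$. Then $F-c_3$, $u$ and $v$ induce $\Theta$.

So Case 1 is impossible. In particular, **$H$ has no induced $C_6$**.

**Case 2: $F=X$.** The colour classes are $\{a,c,b'\}$ and $\{b,d,a',c'\}$. We first exclude the following configuration:

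> $(\dagger)$ a path $b\,q\,v$, where $v\notin F$ has a neighbour in $\{a',d,c'\}$, and $q$ has no neighbour in $F$ except $b$.

If $v\sim a'$ or $v\sim d$, then (2), applied to $vqbaa'$ or $vqbad$, gives $v\sim c'$. Symmetrically, $v\sim c'$ or $v\sim d$ gives $v\sim a'$. So $v$ is adjacent to both $a'$ and $c'$. By triangle-freeness, $va'abcc'$ is then an induced $C_6$. This excludes $(\dagger)$.

(a) We have $v\not\sim b$, since $b$ is adjacent to the whole first class. Suppose that $v\sim a$. Its neighbour in the second class must be $c'$. The cycle $vadcc'$ forces $v\sim b'$, and then $vb'bcc'$ misses $a'$. Hence $v\not\sim a$, and symmetrically $v\not\sim c$. So $v\sim b'$, which gives $(\dagger)$ with $q=b'$.

(b) Suppose first that the neighbourhoods lie in $\{a,c,b'\}$. If $u$ or $v$ is adjacent to $b'$, we may assume $u\sim b'$ and $v\sim c$. Then $ub'bcv$ misses $a'$. Otherwise we may assume $u\sim a$ and $v\sim c$, and $uadcv$ misses $b'$.

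Now suppose that they lie in $\{b,d,a',c'\}$. If both meet $\{a',d,c'\}$, then $u$, $v$ and a subpath of $a'adcc'$ form an odd cycle missing $b'$. So we may assume $N_F(u)=\{b\}$, which gives $(\dagger)$ with $q=u$.

**Case 3: $F=Y$.** The colour classes are $\{x,b,d\}$ and $\{y,a,c,p\}$. We first exclude the following configuration:

> $(\ddagger)$ a path $x\,q\,v$, where $v\notin F$ has a neighbour in $\{b,d\}$, and $q$ has no neighbour in $F$ except $x$.

By symmetry, assume $v\sim b$. The cycle $vqxab$ forces $v\sim d$, and then $vbaxcd$ is an induced $C_6$. This excludes $(\ddagger)$.

(a) We have $v\not\sim x$, since $x$ is adjacent to the whole second class. So we may assume $v\sim b$. Then $v\sim p$ or $v\sim c$. In the latter case, the cycle $vbydc$ also forces $v\sim p$. This gives $(\ddagger)$ with $q=p$.

(b) Suppose first that the neighbourhoods lie in $\{x,b,d\}$. If both meet $\{b,d\}$, then $u$, $v$ and the path $byd$ form a 5-cycle missing $p$. Otherwise we may assume $N_F(u)=\{x\}$, which gives $(\ddagger)$ with $q=u$.

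Now suppose that they lie in $\{y,a,c,p\}$. For any $s\in N_F(u)$ and $t\in N_F(v)$, the cycle $usxtv$ misses neither $b$ nor $d$. Hence
$$y\in\{s,t\}\quad\text{or}\quad\{s,t\}=\{a,c\}.\tag{3}$$
If neither $u$ nor $v$ is adjacent to $y$, we may therefore assume $N_F(u)=\{a\}$ and $N_F(v)=\{c\}$. Then the 7-cycle $uabydcv$ misses $p$. So assume $u\sim y$.

Suppose that $v\sim a$. By (2) applied to $uybav$, each of $p$ and $c$ is adjacent to $u$ or $v$. Condition (3) forces first $v\sim p$ and then $v\sim c$. But now $vabydc$ is an induced $C_6$.

Hence $v\not\sim a$, and symmetrically $v\not\sim c$. So $N_F(v)=\{p\}$, and (3) gives $N_F(u)=\{y\}$. The paths $yba$, $ydc$ and $yuv$ now form an induced $T$, a final contradiction. ∎

### 4.3 Completing the proof

If $G$ is co-bipartite, the equivalences are those of Theorem A, whose list consists of the bipartite members of $\mathcal F$.

Suppose that $G$ is not co-bipartite. Proposition 5 shows that statements 1 and 2 are equivalent. Lemma 6 and Theorem B show that 3 implies 2.

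To see that 1 implies 3, recall that word-representability is hereditary. So it suffices to show that no member of $\mathcal F$ has a word-representable complement. For the bipartite members, this is Theorem A. The others are $C_{2k+1}^*$ $(k\ge2)$ and $\Theta$. They are triangle-free and non-bipartite, and each contains a graph listed in Theorem B, since $\Theta$ contains $C_6$. By Proposition 5, their complements are not word-representable.

**Minimality.** Only the new obstructions need checking. A proper induced subgraph of $C_{2k+1}^*$ is a cycle or a disjoint union of paths, so it contains no member of $\mathcal F$. The only member of $\mathcal F$ with fewer than seven vertices is $C_5^*$. It does not occur in $\Theta$, because neither 5-cycle of $\Theta$ misses a vertex.

**Algorithm.** Since $\overline G$ is triangle-free, Mantel's theorem gives $|E(G)|\ge\binom n2-n^2/4$. We can therefore construct $\overline G$ and test it for bipartiteness in time $O(n^2)=O(n+|E(G)|)$. If it is bipartite, apply Theorem A. Otherwise, test whether $G$ is a proper circular-arc graph.

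Finally, suppose that $G$ is word-representable. By Proposition 5 and Theorems A and B, we have $\mathcal R(G)\le2$ exactly when $G$ is a proper circular-arc graph. Also, $\mathcal R(G)=1$ exactly when $G$ is complete. Theorem 2, proved independently below, gives $\mathcal R(G)\le3$. So $\mathcal R(G)$ can be computed in linear time. ∎

## 5. Proof of Theorem 2

As in [5], we concatenate short uniform words that each preserve all edges. The new point is that one such word suffices for a whole chain of a Dilworth partition.

Take $P$ from Lemma 4 and fix an element $c$ of $P$. For each vertex $v$, let $v_0$ be its greatest lift strictly below $c$, and put $v_1=\tau v_0$. Let $V_i=\{v_i:v\in V\}$ for $i=0,1$.

Then $c\in V_1$. No element of $V_1$ is strictly below $c$, so none is below an element of $V_0$. Together with (P3), this gives
$$uv\in E\iff u_0<v_0<u_1\ \text{ or }\ v_0<u_0<v_1.\tag{4}$$

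We use a standard observation from Hiraguchi's proof that dimension is at most width. For a chain $K$ in a finite poset, there is a linear extension *favouring* $K$, meaning that each element of $K$ precedes all elements incomparable with it. To construct one, go up the chain and, at each $z\in K$, list the unlisted elements $\le z$ in a compatible order. Then list the remaining elements in a compatible order.

**The word.** Partition $V_0\cup V_1$ into chains $K_1,\dots,K_s$, where $s\le\alpha(G)$ and $c\in K_s$.

- For $i<s$, let $w_i$ be a linear extension of $V_0\cup V_1$ favouring $K_i$.
- Let $w_s$ be a linear extension of $V_0$ favouring $K_s\cap V_0$.

Replace each lift by its vertex, and put $w=w_1\cdots w_s$. This word is $(2s-1)$-uniform. We check that it represents $G$.

If $uv\in E$, then by (4) we may assume $u_0<v_0<u_1<v_1$. Each block restricts to $uvuv$ or $uv$, so $u$ and $v$ alternate.

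Suppose that $uv\notin E$ and that $u_0,v_0$ are incomparable. Restricted to $\{u,v\}$, the block favouring the chain of $u_0$ starts with $u$, and the block favouring the chain of $v_0$ starts with $v$. All restricted blocks have even length, so $u$ and $v$ do not alternate in $w$.

Suppose finally that $uv\notin E$ and, say, $u_0<v_0$. By (4) and the remark preceding it, $u_1$ and $v_0$ are incomparable. If $u_1\in K_s$, then $u_1\ge c>v_0$, which is impossible. So $u_1\in K_i$ for some $i<s$, and $w_i$ restricts to $uuvv$.

Thus $w$ represents $G$, and $\mathcal R(G)\le2\alpha(G)-1$.

**Counting.** If $\alpha(G)\le k$, partition $V_0$ into $k$ possibly empty chains, of sizes $n_1,\dots,n_k$. There are at most $(n+1)^k$ choices of sizes.

For $u_0$ in chain $i$ and $v_0$ in chain $j$, consider the two relations $u_0<v_0$ and $u_0<v_1$. Each is preserved by decreasing $u_0$ or increasing $v_0$. So each is described by a monotone lattice path, and has at most $2^{n_i+n_j}$ possibilities. By (4), these relations determine $G$ up to isomorphism. The number of graphs is therefore at most
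$$(n+1)^k\prod_{i,j=1}^k4^{n_i+n_j}=(n+1)^k16^{kn}.\qquad∎$$

## 6. Proof of Theorem 3

The problem is in NP, since Theorem 2 provides a representing word of polynomial length. We reduce from Betweenness. Passing an order along non-crossing matchings is an idea familiar from track layouts and from hardness proofs for variants of level planarity.

### 6.1 Cyclic orders on cliques

Let $G$ be word-representable, and fix $P$ as in Lemma 4. By (P3), the lifts of a clique $Q$ form a chain whose projection repeats one permutation of $Q$. This defines an oriented cyclic order on $Q$, compatible with passing to subcliques.

**Lemma 7.**

1. *If a vertex outside a clique $Q$ has exactly two neighbours in $Q$, they are consecutive in the cyclic order of $Q$.*
2. *If the edges between two disjoint cliques form a perfect matching, then the matching preserves their cyclic orders.*

*Proof.* For part 1, let $x$ be a lift of the vertex. Its neighbours in $Q$ are the projections of the lifts of $Q$ lying between $x$ and $\tau x$. These lifts form an interval of the chain.

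For part 2, take any three vertices of the first clique, with lifts $a_1<a_2<a_3<a_4=\tau a_1$. Choose lifts $b_i$ of their partners with $a_i<b_i<\tau a_i$ and $b_4=\tau b_1$. If $b_{i+1}<b_i$ for some $i\le3$, then
$$a_i<a_{i+1}<b_{i+1}<b_i<\tau a_i.$$
By (P3), $a_i$ and $b_{i+1}$ then project to adjacent vertices, although these are not partners. Hence $b_1<b_2<b_3<\tau b_1$. A cyclic order is determined by its triples, so part 2 follows. ∎

### 6.2 Construction

Let $S$ and $(x_t,y_t,z_t)$, $1\le t\le m$, be an instance of Betweenness. Put $U=S\cup\{\infty\}$, where $\infty$ is a new element. The graph $G$ has the following vertices:

- a layer $L_j=\{u^j:u\in U\}$ for each $1\le j\le6m$;
- a set $D_t=\{d_t(u):u\in\{\infty,x_t,y_t,z_t\}\}$ for each $t$;
- two vertices $p_t,q_t$ for each $t$.

Partition these vertices into four cliques. For $r=0,1,2$, the clique $Q_r$ contains the layers $L_j$ with $j\equiv r\pmod3$. The clique $Q_1$ also contains all $p_t$ and $q_t$. The clique $Q_3$ is $\bigcup_tD_t$.

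The remaining edges, called *cross edges*, are:

- **(E1)** $u^ju^{j+1}$, for $u\in U$ and $1\le j<6m$;
- **(E2)** $u^{6t}d_t(u)$, for $u\in\{\infty,x_t,y_t,z_t\}$;
- **(E3)** the edges of each path $d_t(x_t),\,p_t,\,d_t(y_t),\,q_t,\,d_t(z_t)$.

The construction takes polynomial time, and each vertex meets at most three cross edges.

### 6.3 A representation gives a solution

Suppose that $G$ is word-representable. By Lemma 7(2) and (E1), all layers induce the same cyclic order on $U$. By Lemma 7(2) and (E2), its restriction to $\{\infty,x_t,y_t,z_t\}$ agrees with the cyclic order of $D_t$.

Apply Lemma 7(1) to the clique $D_t$ and the vertices $p_t$ and $q_t$. It shows that $y_t$ is next to both $x_t$ and $z_t$ in this restriction. The restriction is therefore $(\infty,x_t,y_t,z_t)$ or $(\infty,z_t,y_t,x_t)$. Cutting the cyclic order of $U$ at $\infty$ gives a solution of the instance.

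### 6.4 A solution gives a representation

Let $\prec$ be a solution, extended to $U$ by putting $\infty$ first. Call the vertices of the even layers and all $p_t,q_t$ *early*. Call all other vertices *late*. Every cross edge joins an early vertex to a late one.

Order each clique linearly, with its early part before its late part, as follows.

- Within each part of $Q_0,Q_1,Q_2$, order the vertices $u^j$ first by $j$ and then by $\prec$.
- In $Q_3$, order the vertices $d_t(u)$ first by $t$ and then by $\prec$.
- Put the pairs $\{p_t,q_t\}$ at the end of the early part of $Q_1$, in order of $t$. Put $p_t$ before $q_t$ exactly when $x_t\prec z_t$.

Orient each clique along its order, and orient each cross edge from early to late. No arc goes from late to early, and arcs between vertices of the same type follow a clique order. Hence the orientation is acyclic, and every directed path uses at most one cross edge.

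**Claim.** *Let $Q\ne Q'$ be two of the four cliques, with $a\le a'$ in $Q$ and $b\le b'$ in $Q'$. If $a\to b'$ and $a'\to b$, then the intervals $[a,a']$ and $[b,b']$ together contain at most three vertices.*

*Proof.* For $r\in\{0,1,2\}$, with clique indices taken modulo 3, the arcs from $Q_r$ to $Q_{r+1}$ have the form $u^j\to u^{j+1}$. Those from $Q_r$ to $Q_{r-1}$ have the form $u^j\to u^{j-1}$. The arcs from $Q_0$ to $Q_3$ are those of (E2). Each of these sets is an order-preserving matching, so in these cases $a=a'$ and $b=b'$.

The only other cross arcs are those of (E3), from $Q_1$ to $Q_3$. Both sides are ordered by $t$, so the two given arcs belong to the same $t$. Since $y_t$ lies between $x_t$ and $z_t$, the arcs for this $t$ are
$$e_1\to f_1,\qquad e_1\to f_2,\qquad e_2\to f_2,\qquad e_2\to f_3,$$
where $e_1<e_2$ are consecutive in $Q_1$ and $f_1<f_2<f_3$ are consecutive in $Q_3$. If $a=a'$, then $b$ and $b'$ are equal or consecutive. Otherwise $a=e_1$, $a'=e_2$ and $b=b'=f_2$. This proves the claim. ∎

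Now let $v_0\to\dots\to v_\ell$ be a directed path with $v_0\to v_\ell$. If the path has no cross edge, it lies in a transitively oriented clique.

Otherwise it has exactly one cross edge $v_i\to v_{i+1}$. Apply the claim with
$$(a,a',b,b')=(v_0,v_i,v_{i+1},v_\ell).$$
The path has at most three vertices, so all the required arcs are present.

The orientation is therefore semi-transitive, and $G$ is word-representable. This proves Theorem 3. ∎

## 7. The remaining case

Recognition takes linear time for $\alpha\le2$, and is NP-complete for $\alpha\le k$ for every fixed $k\ge4$. The same holds with the clique cover number in place of $\alpha$. For both parameters, the value three is the only one left open.
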